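# Matrix moment problems and the operator Fejér–Riesz theorem on real algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the truncated matrix moment problem on every closed semialgebraic set of dimension one. Solvability is equivalent to the feasibility of one linear matrix inequality, whose number of block rows is linear in the order of the problem, the genus and the number of arcs. On compact sets, all solutions are obtained from matricial Hausdorff problems. We also determine all real algebraic sets on which the operator Fejér–Riesz theorem holds, and prove that it then holds with a constant loss of degree.

## 1. Introduction

Let $K\subset\mathbb R^\nu$ be closed and let $s_\alpha$, $|\alpha|\le m$, be Hermitian $q\times q$ matrices. The truncated matrix moment problem asks whether there is a positive matrix measure $\mu$ on $K$ with $\int x^\alpha\,d\mu=s_\alpha$, and asks for all such measures. The dual problem is to factor the matrix or operator polynomials that are positive semidefinite (psd) on $K$.

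### Known results

*The line.* Fritzsche, Kirstein and Mädler [FKM] pose the problem for general subsets of $\mathbb R$. For an interval they parametrize all solutions, including degenerate cases. Positivity on several intervals was studied in [PIH, Za, SZ]. The strongest result is due to Jindal and Zalar [JZ]. On a compact semialgebraic subset of $\mathbb R$, every psd operator polynomial $F$ is a weighted sum of squares of degree at most $\deg F+c$.

*Curves, scalar case.* Concrete solutions of the moment problem are known for special curves, such as conics, plane cubics, curves of genus one and certain monomial curves. See [BBS, KZ, NZZ] and their references. Scheiderer [S1] and Plaumann [Pl] determined the curves on which nonnegative polynomials are sums of squares. The paper [BSV] bounds the degree of multipliers, which depend on the polynomial.

Scheiderer [S4] proved that degree bounds exist on compact semialgebraic subsets of smooth curves. He deduced that closed convex hulls of curves are projections of spectrahedra. His proof gives no explicit bound, and he asked for a constructive approach and for the nature of the degree bounds. The size of his representations is unbounded already among curves of genus one and fixed degree [S3]. The paper [S6] bounds the size of the blocks in a representation, but not their number.

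*Higher dimension.* Matrix factorization holds on smooth compact surfaces, but operator factorization fails [DKMV, S2]. On every semialgebraic set of dimension at least two, the moment cones of large order have no semidefinite representation [S5]. So dimension one is the limit for Theorem A below.

### New results

An *operator polynomial* has bounded operators between complex Hilbert spaces as coefficients. The target space of a factor $G$ is unrestricted, so a finite sum of squares $G_j^*G_j$ is again a square.

Let $K\subset\mathbb R^\nu$ be closed, semialgebraic and of dimension one. Let $C$ be the one-dimensional part of its complex Zariski closure. Let $X_i$ be the smooth projective models of the components of $C$. Let $K_i\subset X_i(\mathbb R)$ be the closure of the interior of the set of real points that map into $K$. It consists of circles and disjoint closed arcs. Put

- $e=\deg C$;
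- $g=$ the sum of the genera of the $X_i$;
- $r=$ the total number of arcs, plus the number of isolated points of $K$.

**Theorem A (solvability).** *For each $d\ge1$ there are a surjection $\pi:\hat K\to K$ and functions $u_1,\dots,u_N$ on $\hat K$, with*
$$N\le 2de+2g+r,$$
*that have the following properties.*

(a) *An operator polynomial $F$ of degree $\le2d$ is psd on $K$ if and only if $F\circ\pi=G^*G$, where $G=\sum_ju_jG_j$ with constant operators $G_j$.*

(b) *Let $m<2d$. Matrices $(s_\alpha)_{|\alpha|\le m}$ have a representing measure on $K$ if and only if there is a psd block matrix $(M_{ij})_{i,j=1}^N$ such that*
$$\sum_{i,j}c_{ij}M_{ij}=\sum_{|\alpha|\le m}f_\alpha s_\alpha\quad\text{whenever}\quad\sum_{i,j}c_{ij}\bar u_iu_j=\sum_{|\alpha|\le m}f_\alpha\,x^\alpha\circ\pi .\tag{1}$$
*If $K$ is compact, this also holds for $m=2d$ and for operator-valued data.*

Condition (1) is a finite linear system with scalar coefficients that do not depend on $q$. For an interval the bound is $2d+1$, the total size of the two classical Hankel matrices.

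The bound is optimal up to a factor $2$ as $d\to\infty$. Indeed, applying (a) to squares of Lagrange polynomials gives $N\ge\dim(\mathbb C[x]_{\le d}|_K)\ge de-O(1)$.

**Corollary B.** *The convex hull of $K$ is a linear image of an affine section of the cone of psd Hermitian matrices of size $2e+2g+r$. For a semialgebraic convex body in the plane whose boundary lies on a curve of degree $e$, size $e^2$ suffices.*

The next theorem reduces every compact one-dimensional problem to the one solved in [FKM].

**Theorem C (all solutions).** *Let $K$ be compact, $d\ge1$ and $m\le2d$. There are continuous maps $\gamma_1,\dots,\gamma_n:[-1,1]\to K$ and $W:[-1,1]\to GL_n(\mathbb C)$, with $n$ independent of $d$, such that*
$$W(t)^*\operatorname{diag}\big(\gamma_1(t)^\alpha,\dots,\gamma_n(t)^\alpha\big)W(t)=\sum_{l=0}^{4de}C_{\alpha,l}\,t^l\qquad(|\alpha|\le2d)\tag{2}$$
*for constant matrices $C_{\alpha,l}$, and such that the following holds. The representing measures of $(s_\alpha)_{|\alpha|\le m}$ are exactly the measures*
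$$\mu=\sum_{a=1}^n(\gamma_a)_*\big[(W\otimes I_q)\,\sigma\,(W\otimes I_q)^*\big]_{aa}.\tag{3}$$
*Here $\sigma$ runs through the solutions of the $nq\times nq$ Hausdorff problems on $[-1,1]$ whose data $S_0,\dots,S_{4de}$ satisfy*
$$\sum_l(\operatorname{tr}\otimes\operatorname{id})\big((C_{\alpha,l}\otimes I_q)S_l\big)=s_\alpha\qquad(|\alpha|\le m).\tag{4}$$

The solvable data satisfying (4) form a spectrahedron, and for each of them [FKM] parametrizes all $\sigma$. The resulting description of the solutions $\mu$ is complete but not one-to-one.

We now turn to factorization by polynomials. Let $Z\subset\mathbb R^\nu$ be a real algebraic set with complex Zariski closure $Z_{\mathbb C}$. If $\dim Z\le1$, let $X$ be the possibly disconnected smooth projective model of the one-dimensional part of $Z_{\mathbb C}$. Let $X'$ be the union of those components of $X$ whose points at infinity are all real. Let $\Gamma$ be the bipartite multigraph whose vertices are the components of $X'$ and the singular points of $Z_{\mathbb C}$. It has one edge for each point of $X'$ over a singular point.

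**Theorem D (classification).** *For a real algebraic set $Z$ the following are equivalent.*

1. *Every polynomial with coefficients in $\mathcal B(\ell^2)$ that is psd on $Z$ equals $G^*G$ on $Z$ for some operator polynomial $G$.*
2. *There is $c=c(Z)$ such that, for all $d$, every operator polynomial of degree $\le2d$ that is psd on $Z$ equals $G^*G$ on $Z$ with $\deg G\le d+c$.*
3. *For all $q,d$ there is $d'$ such that every $q\times q$ matrix polynomial of degree $\le 2d$ that is psd on $Z$ equals $G^*G$ on $Z$ with $\deg G\le d'$.*
4. *$\dim Z\le1$, and:*
   - (α) *every singular point of $Z_{\mathbb C}$ is real, and its branches are smooth and real, with linearly independent tangents;*
   - (β) *every component of $X'$ has genus zero, and $\Gamma$ has no cycle.*

If $Z$ is compact, $X'$ is empty. So Rosenblum's theorem extends from the circle to every smooth affine curve with compact real locus. The proof of Theorem A(b) also turns statement 2 into a moment criterion. For $m<2d$, matrix data have a measure on $Z$ exactly when they have an extension to order $2d+2c$ that vanishes on the ideal of $Z$ and has a psd moment matrix.

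**Theorem E (weights).** *Let $C$ be a smooth irreducible real affine curve and let $K\subset C(\mathbb R)$ be infinite, compact and semialgebraic. Let $h_0=1,h_1,\dots,h_l$ generate the quadratic module of all real polynomials on $C$ that are nonnegative on $K$. There is $c$ such that, for all $d$, every operator polynomial of degree $\le2d$ that is psd on $K$ equals $\sum_jh_jG_j^*G_j$ on $C$, with $\deg G_j\le d+c$.*

Such generators exist by [S1]. Theorem E extends the main theorem of [JZ] from the line to all smooth curves. It also shows that the degree bounds of [S4] on compact sets are additive. By [S3], the constant $c$ cannot be bounded in terms of $e$ and $g$, in contrast to the size in Theorem A.

**Method.** We cover $K$ by a dividing curve, push forward to the line by an Ahlfors map, and factor there. Transfer from several intervals to one appears in [PIH, JZ]. Trace forms of real-fibered maps are used for positivity in [KS, HK]. The main point here is that the extra poles of the factor lie in half of the ramification divisor. This divisor is independent of $F$, has bounded degree, and can be moved.

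## 2. Preliminaries

A *real curve* is a compact connected Riemann surface $X$ with an antiholomorphic involution $\tau$ whose fixed set $X(\mathbb R)$ is nonempty. It is *dividing* if $X\setminus X(\mathbb R)$ is disconnected. As usual $L(D)=\{f:\operatorname{div}f+D\ge0\}$.

An operator-valued rational function is a finite sum $F=\sum f_jA_j$ with rational $f_j$ and constant operators $A_j$. We write $F\in L(D)$ if the $f_j$ can be taken in $L(D)$. Put $F^*(p)=F(\tau p)^*$. A scalar function $f$ is *real* if $f^*=f$, and a divisor is *real* if it is $\tau$-invariant. Positivity is understood away from poles.

A real rational function $\psi$ on a real curve $Y$ is *separating* if $\psi^{-1}(\mathbb R\cup\{\infty\})=Y(\mathbb R)$. Such a function is unramified at real points, since near a real critical point the preimage of the real line has at least four half-branches.

We use four classical theorems.

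- **Rosenblum [Ro].** An operator polynomial $T(t)$ that is psd on $\mathbb R$ equals $Q^*Q$ for an operator polynomial $Q$.
- **Ahlfors [Ah].** A dividing curve of genus $g_Y$ has a separating function of degree at most $g_Y+1$.
- **Witt [Wi].** A real rational function that is nonnegative on $X(\mathbb R)$ is a sum of two squares, and hence has the form $ss^*$.
- **Schmüdgen [Sm].** If a real affine variety has compact real locus, every real polynomial that is strictly positive there is a sum of squares in its coordinate ring.

## 3. Factorization on a dividing cover

**Proposition 1.** *Let $\psi$ be a separating function of degree $n$ on $Y$. Write its ramification divisor as $R=P+\tau P$ with $P\ge0$. Let $D\ge0$ be a real divisor. Then $\dim L(D+P)=\deg D+n$. Every operator-valued $F\in L(2D)$ that is psd on $Y(\mathbb R)$ equals $G^*G$ with $G\in L(D+P)$.*

*Proof.* The decomposition of $R$ exists because $R$ is real and contains no real point. By Riemann–Hurwitz, $\deg P=g_Y-1+n$. Let $H$ be the polar divisor of $\psi$, so that $\operatorname{div}d\psi=R-2H$.

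Suppose a nonzero differential $f\,d\psi$ has divisor $\ge P-H$. Then $\operatorname{div}f\ge H-\tau P$, so $ff^*d\psi$ is holomorphic. Its integral over $Y(\mathbb R)$, oriented as the boundary of $\{\operatorname{Im}\psi>0\}$, is positive. This contradicts Stokes' theorem. By Serre duality, $H^1(Y,\mathcal O(D+P-H))=0$.

Split the vector bundle $\psi_*\mathcal O(D+P)$ on $\mathbb P^1$ as $\bigoplus_{j=1}^n\mathcal O(k_j)$. The vanishing above gives $k_j\ge0$. Riemann–Roch then gives
$$\dim L(D+P)=\sum_j(k_j+1)=\deg D+n .$$
In particular $k_j\le\deg D$.

The splitting provides rational functions $v_1,\dots,v_n$ on $Y$ that form a local basis of $\psi_*\mathcal O(D+P)$ at every finite point. At infinity, the $\psi^{k_j}v_j$ form a local basis. Thus $\psi^av_j\in L(D+P)$ for $0\le a\le k_j$.

Let $\operatorname{Tr}$ be the trace from $\mathbb C(Y)$ to $\mathbb C(\psi)$, and define $w_j$ by $\operatorname{Tr}(v_iw_j)=\delta_{ij}$. The different of $\psi$ is $R$. So the trace pairing identifies the dual of $\psi_*\mathcal O(E)$ with $\psi_*\mathcal O(R-E)$, for every divisor $E$. Hence the $w_j$ form a local basis of $\psi_*\mathcal O(\tau P-D)$ at finite points, and the $\psi^{-k_j}w_j$ form one at infinity.

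Put
$$T_{ij}=\operatorname{Tr}(w_i^*Fw_j).$$
Over finite points, the poles of $w_i^*Fw_j$ are bounded by $(P-D)+2D+(\tau P-D)=R$. Its trace is therefore regular there. The same argument applies to $\psi^{-k_i-k_j}w_i^*Fw_j$ over infinity. So $T_{ij}$ is a polynomial of degree at most $k_i+k_j$.

For real $t$, the fibre $\psi^{-1}(t)$ consists of $n$ distinct real points $y_1,\dots,y_n$. If none of them lies in $D$, then
$$T(t)=W^*\operatorname{diag}\big(F(y_1),\dots,F(y_n)\big)W,\qquad W=\big(w_j(y_a)\big)_{a,j}.\tag{5}$$
Thus $T$ is psd on $\mathbb R$. Rosenblum's theorem gives operator polynomials $Q_j$ with $T_{ij}=Q_i^*Q_j$. The case $i=j$ shows that $\deg Q_j\le k_j$. Therefore
$$G=\sum_jv_j\,Q_j(\psi)\in L(D+P).$$
The relations $\sum_av_i(y_a)w_j(y_a)=\delta_{ij}$ imply $\sum_jw_j(y_a)v_j(y_b)=\delta_{ab}$. With (5) this gives $(G^*G)(y_b)=F(y_b)$. The equality holds at infinitely many points, so $G^*G=F$. ∎

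**Lemma 2.** *Let $X$ be a real curve of genus $g$. Let $K\subset X(\mathbb R)$ be a nonempty disjoint union of circles and $r$ nondegenerate closed arcs. There are a dividing curve $Y$ and a real holomorphic map $\pi:Y\to X$ with $\pi(Y(\mathbb R))=K$. Either $\pi$ is the identity, or $\pi$ has degree two, is branched exactly at the $2r$ endpoints, and $g_Y=2g+r-1$.*

*Proof.* The set $X\setminus X(\mathbb R)$ has at most two components. If it has two, every real point is adjacent to both. So if $X\setminus K$ is disconnected, then $K=X(\mathbb R)$ and $X$ is dividing. In that case take $Y=X$.

Otherwise cut $X$ along $K$. This gives a connected compact bordered Riemann surface $\Sigma$ with interior $X\setminus K$. At an endpoint, where $K=\{z\ge0\}$ in a local coordinate, the boundary chart is $\sqrt z$.

Let $Y$ be the Schottky double of $\Sigma$. It is dividing, and $Y(\mathbb R)=\partial\Sigma$. The natural map $\Sigma\to X$ sends $\partial\Sigma$ onto $K$, so it extends to $Y$ by Schwarz reflection. The extension has degree two and is branched exactly at the endpoints. Riemann–Hurwitz gives the genus. ∎

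**Example.** Let $K=\bigcup_{j=1}^r[a_j,b_j]\subset\mathbb R$, and put $a=\prod(x-a_j)$ and $b=\prod(x-b_j)$. Then $Y$ is the curve $y^2=-ab$, and one may take $\psi=y/b$. For $F$ psd on $K$ of degree $\le2d$, Proposition 1 yields
$$(ab'-a'b)\,F=G_0^*G_0-ab\,G_1^*G_1,\qquad\deg G_0\le d+r-1,\quad\deg G_1\le d-1 .$$
For $r=1$ this is the Markov–Lukács theorem.

## 4. The moment problem

### Proof of Theorem A

Let $D_i$ be the divisor cut out on $X_i$ by the hyperplane at infinity, and let $e_i$ be its degree. Polynomials of degree $\le2d$ lie in $L(2dD_i)$. Let $g_i$ be the genus of $X_i$ and $r_i$ the number of arcs of $K_i$.

Lemma 2 gives $\pi_i:Y_i\to X_i$. Choose a separating function on $Y_i$ of degree at most $g_{Y_i}+1$, and put $U_i=L(d\pi_i^*D_i+P_i)$ as in Proposition 1. If $\pi_i$ has degree two, then $\dim U_i\le2de_i+2g_i+r_i$. If $\pi_i$ is the identity, then $\dim U_i\le de_i+g_i+1\le2de_i+2g_i$.

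Let $\hat K$ be the disjoint union of the isolated points of $K$ and the sets of real points of the $Y_i$ that do not lie over infinity. Every nonisolated point of $K$ is the image of a point of some $K_i$. So the natural map $\pi:\hat K\to K$ is onto.

For the $u_j$ take bases of the $U_i$, extended by zero, together with the indicator functions of the isolated points. They are continuous because $P_i$ has no real point. If $K$ is compact, so is $\hat K$. The bound on $N$ follows by summation.

Part (a) follows from Proposition 1 on each $Y_i$, and from square roots at the isolated points.

For (b), suppose first that a representing measure $\mu$ exists. If $K$ is compact, lift $\mu$ to a measure $\hat\mu$ on $\hat K$ by a Borel section of $\pi$. If $K$ is not compact, first replace $\mu$ by a finitely atomic measure with the same moments. This is possible by Richter's theorem [Sm], applied with respect to the trace of $\mu$. In both cases $M_{ij}=\int\bar u_iu_j\,d\hat\mu$ is psd and satisfies (1).

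Conversely, let $M$ be psd and satisfy (1). Taking all $f_\alpha=0$ shows that $\Lambda(\bar u_iu_j)=M_{ij}$ defines a linear map on the span of the $\bar u_iu_j$. By (a), this span contains $f\circ\pi$ for every polynomial $f$ of degree $\le2d$. By (1), $\Lambda(x^\alpha\circ\pi)=s_\alpha$. If a matrix polynomial $F$ of degree $\le2d$ is psd on $K$, then (a) gives
$$(\Lambda\otimes\operatorname{id})(F\circ\pi)=\sum_{i,j}M_{ij}\otimes G_i^*G_j\succeq0 .$$

Put $\rho=(1+|x|^2)^d$. We have shown that $f/\rho\mapsto\Lambda(f\circ\pi)$ is completely positive on the operator system $\{f/\rho:\deg f\le2d\}\subset C_b(K)$. By Arveson's extension theorem [Pa], it extends to a completely positive map on $C_b(K)$. On $C_0(K)$ this map is integration against a positive operator measure $\mu_0$. Under either hypothesis of (b), $x^\alpha/\rho\in C_0(K)$ for $|\alpha|\le m$. Hence $\mu=\mu_0/\rho$ is a representing measure. ∎

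### Proof of Corollary B

The first assertion is Theorem A(b) with $q=m=d=1$ and $s_0=1$.

For the second, let $K$ be the boundary of the body, which is a Jordan curve. We may assume that its Zariski closure $C$ has degree exactly $e$. Let $\kappa$ be the number of components of $C$, and $\delta$ the total delta invariant of its projective closure. Then
$$g=\tbinom{e-1}2-\delta+\kappa-1,\qquad\delta\ge\tbinom\kappa2 .$$
Endpoints of arcs lie over singular points. There are at most two over each, because $K$ has two half-branches at every point. So $r\le\delta$, and
$$2e+2g+r\le e^2-e+2\kappa-\tbinom\kappa2\le e^2-e+3 .$$
This is at most $e^2$ for $e\ge3$. For $e=2$ we have $\kappa=1$, and the middle expression is $4$. ∎

### Proof of Theorem C

Fix one of the curves $Y=Y_i$ and use the notation of Proposition 1 with $D=d\pi_i^*D_i$. Since $K$ is compact, neither $D$ nor $P$ has a real point.

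The covering $\psi:Y(\mathbb R)\to\mathbb R\cup\{\infty\}$ has continuous sections $y_a(t)$ over $[-1,1]$. The matrix $W(t)=(w_j(y_a(t)))$ is continuous and invertible, because the $w_j$ form a local basis. By (5), identity (2) holds for $\gamma_a=\pi\circ y_a$. The degree is at most $2\deg D\le4de$.

Do the same on the set where $1/\psi=t\in[-1,1]$, using the basis $\psi^{-k_j}w_j$. The entries are now the polynomials $t^{k_i+k_j}T_{ij}(1/t)$. For an isolated point take $W=1$ and $\gamma$ constant. The direct sum of all these data satisfies (2), and the images of the $\gamma_a$ cover $K$.

By (2), the moments of the measure (3) are the left sides of (4), where $S_l=\int t^l\,d\sigma$. It remains to show that every positive matrix measure $\mu$ on $K$ has the form (3). Using Borel sections, write $\mu=\sum_a(\gamma_a)_*\mu_a$ with positive measures $\mu_a$ on $[-1,1]$. Then take
$$\sigma=(W^{-1}\otimes I_q)\operatorname{diag}(\mu_1,\dots,\mu_n)(W^{-1}\otimes I_q)^* .\qquad∎$$

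## 5. Removing the denominators

The poles introduced in Proposition 1 can be moved off any finite set.

**Lemma 3.** *Let $X,K$ be as in Lemma 2 and let $\Xi\subset X$ be finite. There are a divisor $E\ge0$ disjoint from $\Xi$ and a real rational function $h$, nonnegative on $K$ and regular on $\Xi$, with the following property. For every real $D\ge0$, every $F\in L(2D)$ that is psd on $K$ can be written as*
$$F=G_0^*G_0+h\,G_1^*G_1,\qquad G_0,G_1\in L(D+E).$$
*If $K=X(\mathbb R)$, one can take $G_1=0$.*

*Proof.* We may assume $\tau\Xi=\Xi$. Take $\pi:Y\to X$ from Lemma 2 and put $\Xi'=\pi^{-1}(\Xi)$.

*Step 1: a separating function unramified on $\Xi'$.* Compose any separating function with $\sum_{j=1}^k(t-j)^{-1}$ for large $k$. This gives a separating function $\psi$ of degree $n\ge2g_Y+1$. Its polar divisor $H$ consists of $n$ simple real points. They cut $Y(\mathbb R)$ into $n$ intervals, on each of which $\psi$ runs from $-\infty$ to $+\infty$.

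Every real $f\in L(H)$ close to $\psi$ has the same limits at the ends of these intervals. So $f$ has degree $n$ and takes each real value at $n$ real points. It is therefore separating.

For a nonreal point $p$, Riemann–Roch gives $L(H-2p)\ne L(H-p)$. Hence $df(p)=0$ defines a proper subspace of the real functions in $L(H)$. A generic real $f$ near $\psi$ is thus unramified on $\Xi'$. Use it in Proposition 1. We get $F\circ\pi=G^*G$ with $G\in L(\pi^*D+P)$ and $P$ disjoint from $\Xi'$. If $Y=X$, we are done.

*Step 2: descent.* Let $\iota$ be the deck involution of $\pi$. Choose a real rational function $y$ on $Y$ with $y\circ\iota=-y$. We require that $y$ have order $0$ at the unramified points of $\Xi'$ and order $1$ at the ramified ones. Each single condition is met by some function $f-f\circ\iota$ regular on $\Xi'$. A generic real element of the span of these functions and their adjoints meets all of them.

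The functions
$$G_0=\tfrac12(G+G\circ\iota),\qquad G_1=\tfrac1{2y}(G-G\circ\iota)$$
descend to $X$. Taking the $\iota$-invariant part of $G^*G$ gives $F=G_0^*G_0+hG_1^*G_1$ with $h=y^2$.

At a point of $\Xi'$, the poles of $G_0$ and $G_1$ are bounded by $\pi^*D$. For $G_1$ at a ramified point, this holds because its order is even and division by $y$ lowers orders by only one. Outside $\Xi'$, the additional poles are bounded by $P+\iota P$ plus the zero divisor of $y$. This defines $E$.

*Step 3: the case $K=X(\mathbb R)$.* Now $\pi$ is unramified, so $h$ is a unit on $\Xi$. By Witt's theorem $h=ss^*$, and $\operatorname{ord}_ps=-\operatorname{ord}_{\tau p}s$ for $p\in\Xi$. Choose $f$ with $\operatorname{ord}_pf=\max(-\operatorname{ord}_ps,0)$ on $\Xi$, and replace $s$ by $sf/f^*$. Then $s$ is regular on $\Xi$. Stack $G_0$ and $sG_1$ in one column, and add the poles of $s$ to $E$. ∎

The next lemma goes back to [KMS]. It is used in a similar way in [Za].

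**Lemma 4.** *Let $K$ be a compact set of real points of a real affine variety. Suppose real regular functions $\phi_1,\dots,\phi_l$ are nonnegative on $K$ and have no common complex zero. Then $1=\sum b_j\phi_j$ with real regular functions $b_j>0$ on $K$.*

*Proof.* Write $1=\sum a_j\phi_j$ with real $a_j$. Choose $\varepsilon>0$ such that $\eta=1-\varepsilon\sum\phi_j$ satisfies $0\le\eta<1$ on $K$. Take $b_j=\varepsilon(1+\eta+\dots+\eta^{k-1})+\eta^ka_j$ with $k$ large. ∎

**Lemma 5.** *Let $C\subset\mathbb C^\nu$ be a reduced curve with coordinate ring $A$. Let $D_\infty$ be the divisor of the hyperplane at infinity on its smooth projective model. There is $c_0$ such that, for all $d\ge 0$, every element of $A\cap L(dD_\infty)$ is the restriction of a polynomial of degree $\le d+c_0$.*

*Proof.* By Serre's finiteness theorem, $\bigoplus_{d\ge0}L(dD_\infty)$ is a finitely generated graded module over $\mathbb C[x_0,\dots,x_\nu]$. So is its submodule $\bigoplus_d(A\cap L(dD_\infty))$. Represent finitely many homogeneous generators of this submodule by polynomials, and let $c_0$ be their largest degree. ∎

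### Proof of Theorem E

Call a real polynomial $\phi$ that is nonnegative on $K$ *admissible* if the following holds. There are finitely many polynomial weights, nonnegative on $K$, and a constant $c$ such that $\phi F$ is a weighted sum of squares with factors of degree $\le d+c$. This must hold for all $d$ and all $F$ of degree $\le2d$ that are psd on $K$.

It suffices to show that the admissible polynomials have no common zero on $C$. Then $1$ is admissible by Lemma 4, and we express each weight through the generators $h_j$.

Suppose first that $K$ has no isolated point. Given $z\in C$, apply Lemma 3 with $\Xi=\{z,\bar z\}$ and $D=dD_\infty$. Choose a real polynomial $a$ with $a(z)\ne0$ such that $\operatorname{div}a\ge E$ on $C$ and $a^2h$ is regular on $C$. Then
$$a^4F=a^2(aG_0)^*(aG_0)+a^2h\,(aG_1)^*(aG_1).$$
So $a^4$ is admissible by Lemma 5.

We add isolated points one at a time, using Douglas' lemma as in [JZ]. Let $K=K'\cup\{z\}$ with $z$ isolated, and assume that $1$ is admissible for $K'$. Write $F=\sum\omega_jG_j^*G_j$ with fixed weights $\omega_j\ge0$ on $K'$, including $\omega_0=1$. Every real square vanishing at $z$ is then admissible for $K$. It remains to find an admissible polynomial that does not vanish at $z$.

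Let $G_+$ be the column formed by the $\omega_jG_j$ with $\omega_j(z)>0$. For some $\lambda$ independent of $F$,
$$F(z)\preceq\lambda\,(G_+^*G_+)(z),\qquad G_+^*G_+\preceq\lambda F\ \text{ on }K'.$$
The first inequality gives an operator $V$ with $F(z)^{1/2}=VG_+(z)$ and $\|V\|^2\le\lambda$. Fix a real polynomial $b$ with $b(z)=1$ and $|b|\le1/\lambda$ on $K'$. Put $G=bVG_+$. Then $F_1=F-G^*G$ is psd on $K'$ and vanishes at $z$.

Fix a real polynomial $\ell$ that is positive on $K'$ and has a simple zero at $z$. Fix a real polynomial $a$ with $a(z)\ne0$ such that $a^2/\ell$ is regular on $C\setminus\{z\}$. By Lemma 5, $a^2F_1/\ell$ is a polynomial of degree at most $2d$ plus a constant. It is psd on $K'$, so by induction
$$a^2F=a^2G^*G+\sum_j\ell\omega_j\,\tilde G_j^*\tilde G_j .$$
All factors have degree at most $d$ plus a constant, and $\ell\omega_j\ge0$ on $K$. Thus $a^2$ is admissible. ∎

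## 6. Proof of Theorem D

The implication 2 ⇒ 1 is trivial.

For 1 ⇒ 3, suppose that statement 3 fails for some $q,d$. Choose psd $q\times q$ polynomials $F_j$ of degree $\le2d$ such that $F_j$ has no factor of degree $\le j$. Scale them so that their coefficients have norm at most one. A factorization of $\bigoplus_jF_j$ restricts to factorizations of all the $F_j$ of one fixed degree. This is a contradiction.

Statement 3 implies $\dim Z\le1$. Indeed, take $q=1$ and consider the quadratic module $\sum\mathbb R[x]^2+I(Z)$. It contains all polynomials nonnegative on $Z$, so it has the moment property by Haviland's theorem. It also admits degree bounds. By the main theorem of [S2], no finitely generated quadratic module describing a set of dimension at least two has both properties.

It remains to prove 4 ⇒ 2 and 3 ⇒ 4 when $\dim Z\le1$. Isolated points of $Z_{\mathbb C}$ are split off by fixed idempotent polynomials and affect none of the statements. So assume that $C=Z_{\mathbb C}$ is a curve.

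Let $A$ be its coordinate ring, $\tilde C\subset X$ its normalization, and $\tilde A$ the coordinate ring of $\tilde C$. Let $\Delta\subset\tilde C$ be the set of points over singular points. Condition (α) is equivalent to the following:

> All points of $\Delta$ are real, and $A$ consists of all functions in $\tilde A$ that are constant on the fibres of $\tilde C\to C$.

### 4 ⇒ 2

Let $X''=X\setminus X'$.

**Claim.** *For every finite $\tau$-invariant set $\Xi\supset\Delta$ there is a divisor $E\ge0$ supported in $X''\setminus\Xi$ with the following property. Every $F$ of degree $\le2d$ that is psd on $Z$ equals $G^*G$, where $G\in L(dD_\infty+E)$ is constant on the fibres over singular points.*

On a component of $X'$, apply Proposition 1 with $\psi$ of degree one, so that $P=0$. On a component of $X''$, apply Lemma 3. This gives a factor $G$ with the required poles. Its values are operators $\mathcal H\to\mathcal H'$, which we regard as maps into $\mathcal H'\oplus\mathcal H$. We must match these values on $\Delta$.

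Let $p\in\Delta$ lie over $z$. Since $p$ is real, there is a polar decomposition $G(p)=VF(z)^{1/2}$. The operator
$$J_p=\begin{pmatrix}1-VV^*&V\\V^*&1-V^*V\end{pmatrix}$$
is a self-adjoint unitary, and
$$J_pG(p)=\begin{pmatrix}0\\F(z)^{1/2}\end{pmatrix}.$$
Hence $J_{p'}J_pG(p)=G(p')$ whenever $p$ and $p'$ lie over the same point.

Traverse each tree of $\Gamma$ from a root. Multiply $G$ on each successive component of $X'$ by a product of the $J_p$, so that its value agrees with the one already fixed at the attaching point. Now $G$ is constant on fibres within $X'$.

For a singular point $z$, let $B_z$ be this common value if some point of $X'$ lies over $z$. Otherwise let $B_z=\binom0{F(z)^{1/2}}$. For each $p\in\Delta\cap X''$ over $z$, a product of the unitaries above carries $G(p)$ to $B_z$. The length of the product is bounded in terms of $|\Delta|$.

For such $p$, choose a rational function $u$ with $u(p)=i$ and $u=1$ on the rest of $\Xi$. Let $u\equiv1$ on the components not containing $p$. For a self-adjoint unitary $J$, put
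$$\Theta=\tfrac12(1+J)+\tfrac{u}{2u^*}(1-J).$$
Then $\Theta^*\Theta=1$ and $\Theta(p)=J$. Also $\Theta=1$ on $X'$ and at the other points of $\Xi$.

Multiplying $G$ on the left by boundedly many such factors makes $G(p)=B_z$ for all $p$. The new poles are bounded by a fixed divisor in $X''\setminus\Xi$. This proves the claim.

If $X''$ is empty, then $G$ has entries in $A$, and Lemma 5 finishes the proof. Otherwise let $X^\circ$ be $X''$ with its nonreal points at infinity removed. It is an affine curve with compact real locus.

Fix a real point $p_0\in X^\circ$. Let $A^\circ$ be the ring of regular functions on $X^\circ$ that are constant on $(\Delta\cap X'')\cup\{p_0\}$. Extending each function to $X'$ by this constant embeds $A^\circ$ in $A$. The ring $A^\circ$ is the coordinate ring of a real affine curve $C^\circ$ with compact real locus.

Given $z\in C^\circ$, apply the claim to a set $\Xi$ that contains $p_0$ and the preimages of $z$. By the Chinese remainder theorem there is a real $a\in A^\circ$ with $a=1$ on $\Xi\cap X^\circ$ and $\operatorname{div}a\ge E$ on $X^\circ$. Then $aG$ has entries in $A$. By Lemma 5,
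$$a^2F=(aG)^*(aG),\qquad\deg(aG)\le d+c_a,$$
where $c_a$ is independent of $F$ and $d$.

Finitely many such functions $a_j$ have no common zero on $C^\circ$. Lemma 4 and Schmüdgen's theorem give $1=\sum b_ja_j^2$, where each $b_j$ is a sum of squares of real elements of $A^\circ$. Multiplying this fixed identity by $F$ proves statement 2.

### 3 ⇒ 4

We test statement 3 on matrices of rank one. Let $\xi$ be a row of rational functions on $X$ that vanishes identically on no component. Suppose $\xi^*\xi=G^*G$. At a general real point $G$ and $\xi$ have the same kernel. Therefore
$$G=\theta\xi,\qquad\theta^*\theta=1,\tag{6}$$
for a column $\theta$ of rational functions. In particular, $\theta$ is regular and has norm one at every real point of $X$.

*Step 1: the points of $\Delta$ are real.* Suppose a nonreal point $p$ lies over a singular point $z$. Choose a real $\chi\in A$, nonzero on every component, with $\chi\tilde A\subset A$. It vanishes on $\Delta$. After squaring, it vanishes there to order at least two.

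For $k\ge1$ define a germ $\lambda_k$ at $p$. If $z$ has another preimage $p'$, put $\lambda_k=k$. Otherwise put $\lambda_k=1+k\zeta$, where $\zeta$ is a local coordinate centred at $p$. Choose $u_k$ in a fixed finite-dimensional subspace of $\tilde A$ such that, modulo $\chi$,
$$u_k\equiv\lambda_k\text{ at }p,\qquad u_k\equiv1/\lambda_k^*\text{ at }\tau p,\qquad u_k\equiv1\text{ at the other zeros of }\chi .$$
Then $u_k^*u_k\equiv1$ modulo $\chi$. So for $\xi=(\chi,u_k)$ the matrix $\xi^*\xi$ has entries in $A$, of degree bounded independently of $k$.

This matrix is psd at images of real points of $\tilde C$. Any other point of $Z$ is singular, and there the matrix equals $\operatorname{diag}(0,1)$. So it is psd on $Z$.

Statement 3 gives (6) with $G$ of bounded degree. Write $\theta=\theta_k$. It is regular on $\tilde C$, because $\chi$ and $u_k$ have no common zero. Since $\chi\theta_k$ has bounded degree, the entries of $\theta_k$ lie in a fixed finite-dimensional subspace of $\tilde A$. Every linear functional on that subspace is a combination of evaluations at real points, where $\|\theta_k\|=1$. So the values and derivatives of $\theta_k$ at any fixed point of $\tilde C$ are bounded in norm.

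The column $u_k\theta_k$ has entries in $A$. If $p'$ exists, this gives $k\theta_k(p)=u_k(p')\theta_k(p')$, with $|u_k(p')|\le1$. Otherwise $z$ is a singular point with one branch. Then every element of $A$ has zero derivative at $p$, so $k\theta_k(p)=-\theta_k'(p)$. In both cases $\|\theta_k(p)\|\to0$. This contradicts
$$1=(\theta_k^*\theta_k)(p)=\theta_k(\tau p)^*\theta_k(p).$$

It follows that every point of $Z$ is the image of a real point. So from now on, any matrix $\xi^*\xi$ with entries in $A$ is psd on $Z$.

*Step 2: condition (α).* Let $I\subset\tilde A$ be the ideal of $\Delta$, and let $k\ge1$ be minimal with $I^k\subset A$. Suppose $k\ge2$. Choose $\xi$ with entries in $I^{k-1}$ that span $I^{k-1}/I^k$. The entries of $\xi^*\xi$ lie in $I^{2k-2}\subset A$, so (6) holds with $G$ over $A$.

Since $\Delta$ is real, some linear combination $\vartheta$ of the entries of $\theta$ is a unit at every point of $\Delta$. The entries of $\vartheta\xi$ lie in $A$ and span $I^{k-1}/I^k$. Hence $I^{k-1}\subset A$, a contradiction. Thus $I\subset A$. Since $A$ separates the singular points, (α) follows.

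*Step 3: $\Gamma$ has no cycle.* Suppose $p\in\Delta\cap X'$ is an edge of a cycle. Choose a real $\chi\in I$ that is nonzero on every component. Choose $u\in\tilde A$ with $u(p)=-1$ and $u=1$ at the other zeros of $\chi$. For $\xi=(\chi,u)$, the entries of $\xi^*\xi$ lie in $A$.

The column $\theta$ in (6) is regular on $\tilde C$ and at all real points. It is therefore a constant unit vector on each component of $X'$. The column $u\theta$ is constant on the fibres over singular points. Going once around the cycle gives $\theta=-\theta$, a contradiction.

*Step 4: the components of $X'$ are rational.* Let $p$ be a nonreal point of a component $X_1$ of $X'$. Then $p\in\tilde C\setminus\Delta$. By the Chinese remainder theorem, the fractional ideal $\mathfrak m_p\mathfrak m_{\tau p}^{-1}$ of $\tilde A$ has generators $\xi=(\xi_1,\xi_2)$ with $\xi=(0,1)$ on $\Delta$. The entries of $\xi^*\xi$ are regular on $\tilde C$ and constant on $\Delta$, so they lie in $A$.

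In (6), the entries of $\theta$ belong to the inverse fractional ideal and have no real pole. On $X_1$ they therefore lie in $L(p-\tau p)$. This space is zero if $X_1$ has positive genus. Since $\theta^*\theta=1$, the genus of $X_1$ is zero. ∎
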